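\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,tikz-cd}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Ade}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\str}{\xleftrightarrow{s}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\title[Generalized octahedral representations]{A Short Proof of the Strong Artin
Conjecture for Generalized Octahedral Representations in \(\GL_3\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wang's theorem that a three-dimensional Artin representation with
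projective image \(C_3^2\rtimes\SL(2,3)\), over any number field, is automorphic. Like Wang's,
the proof passes through a non-Galois quartic extension, but it induces only those Hecke
characters that ramify at exactly one of the four places above a fixed split prime. No degenerate
case then occurs, and the local comparison reduces to factoring one quartic polynomial.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a number field \(F\), with absolute Galois group \(\Gamma_F\). An irreducible Artin
representation \(\rho:\Gamma_F\to\GL_n(\CC)\) is called \textbf{automorphic} if some cuspidal
representation of \(\GL_n(\Ade_F)\) has Satake parameter \(\rho(\Frob_v)\) at all but finitely
many places \(v\). According to the \textbf{strong Artin conjecture}, every such \(\rho\) is
automorphic.

For \(n=2\), the primitive solvable cases are those with projective image \(A_4\) or \(S_4\).
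Langlands \cite{LanglandsBC} settled the first by descending from a cyclic cubic extension and
identifying the descent through its adjoint lift. Tunnell \cite{Tunnell} settled the second by
descending from a quadratic extension and identifying the descent through its base change to a
non-Galois cubic field.

For \(n=3\), monomial representations are automorphic by work of Jacquet, Piatetski-Shapiro and
Shalika \cite{JPSS-GL3}. The primitive solvable projective images \cite{Blichfeldt} are the
Hessian groups
\[
  H_{36}=\mathbb{F}_3^2\rtimes C_4,\qquad H_{72}=\mathbb{F}_3^2\rtimes Q_8,\qquad
  H_{216}=\mathbb{F}_3^2\rtimes\SL(2,3).
\]
Lapid \cite{Lapid} reduced the first two to the adjoint lifting of \(\GL_3\), which was obtained
by Gan \cite{Gan} and completed by Gan, Shin and Takanashi \cite{GST}. The third, called
generalized octahedral, was settled by Wang \cite{Wang}. More recent preprints present proofs of
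Artin holomorphy in general, together with the extended Riemann hypothesis, on the basis of a long
new theory; see \cite{Liu} and its references. We use none of those results.

\subsection{Main result}

Our purpose is to give a simpler proof of Wang's theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Wang}}]\label{main}
Over any number field \(F\), every Artin representation \(\rho:\Gamma_F\to\GL_3(\CC)\) whose
projective image is isomorphic to \(H_{216}\) is automorphic.
\end{theorem}

The overall plan is Wang's. The quotient \(A_4\) of \(H_{216}\) determines a cyclic cubic
extension \(K/F\) and a quartic extension \(E/F\), and \(\rho\) is known to be automorphic over
both. Tunnell's argument therefore applies once base change for \(\GL_3\) from \(F\) to \(E\) is
available. The converse theorem reduces this to automorphic induction of Hecke characters \(\chi\)
of \(E\). That is proved by cubic descent and Kim's exterior square lifting, a method going back to
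Martin \cite{Martin}.

Most of the work in \cite{Wang} is a case analysis inside this plan, which we remove by two
changes.

\begin{enumerate}
\item We induce only characters that ramify at exactly one of the four places of \(E\) above a
fixed split prime. These suffice for the converse theorem, and for them both \(\Ind\chi\) and
\(\wedge^2\Ind\chi\) are irreducible. Thus we need no Mackey obstruction classes, no reducible
inductions of types \(1+3\) and \(2+2\), no reducible exterior squares, and no classification of
the cusp forms with non-cuspidal base change. We also make no appeal to the tetrahedral theorem or
the Gelbart--Jacquet lift. The use of a fixed ramified twist to avoid poles is a device of Cogdell,
Piatetski-Shapiro and Kim; see \cite[Section 3]{CPS-ICM}.

\item We identify the descent using only the fact that its exterior square has trace zero outside
a subgroup of index three. This forces characteristic polynomials to have the shape
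\((X-a)(X^3-c)\), which gives a formula for the trace (Lemma \ref{matrix}). The formula replaces
the case-by-case matching of eigenvalues in \cite{Wang}.
\end{enumerate}

The results we quote are also inputs to Wang's proof, and no statement proved in \cite{Wang} is
used. We do not recover Wang's finer results on quartic induction and base change, which Theorem
\ref{main} does not require. Section 2 states the quoted results, Section 3 treats quartic
extensions, and Section 4 proves the theorem.

\section{Preliminaries and notations}

\subsection{Weak and strong correspondence}

Let \(k\) be a number field with Weil group \(W_k\). For a place \(v\), put \(\LL_{k_v}=W_{k_v}\)
if \(v\) is archimedean and \(\LL_{k_v}=W_{k_v}\times\SL_2(\CC)\) otherwise. The local Langlands
correspondence \(\rec_v\) is a bijection from irreducible admissible representations of
\(\GL_n(k_v)\) to semisimple \(n\)-dimensional representations of \(\LL_{k_v}\). It respects twists
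and duals, takes central characters to determinants, and preserves the \(L\)- and
\(\epsilon\)-factors of pairs \cite{LanglandsLLC,HT,HenniartLLC}.

Representations of \(W_k\) are continuous and semisimple, and Hecke characters are viewed as
characters of \(W_k\). Neither these nor cuspidal representations are assumed unitary. For a
representation \(r\) of \(W_k\), let \(r_v\) be its pullback to \(\LL_{k_v}\). Given an irreducible
admissible representation \(\pi\) of \(\GL_n(\Ade_k)\), we write \(\pi\leftrightarrow r\) if
\(\rec_v(\pi_v)\cong r_v\) for almost all \(v\). If this holds for all \(v\), we write
\(\pi\str r\) and say that the two \textbf{strongly correspond}. We write \(\pi\sim\pi'\) if
\(\pi_v\cong\pi'_v\) for almost all \(v\).

For a finite extension \(k'/k\), let \(r_{k'}\) be the restriction of \(r\) to \(W_{k'}\), and let
\(\Ind_{k'}^k\) denote induction from \(W_{k'}\) to \(W_k\). Define an irreducible admissible
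representation \(\pi_{k'}\) of \(\GL_n(\Ade_{k'})\) by
\[
  \rec_w\bigl((\pi_{k'})_w\bigr)=\rec_v(\pi_v)|_{\LL_{k'_w}}\qquad(w\mid v).
\]
This notation carries no claim that \(\pi_{k'}\) is automorphic. The operation is transitive in
towers and compatible with twists, and \(\pi\leftrightarrow r\) implies
\(\pi_{k'}\leftrightarrow r_{k'}\).

\subsection{Functorial liftings}

\begin{proposition}[Cyclic base change and induction]\label{cyclic}
Let \(k'/k\) be cyclic of prime degree \(p\), and let \(\delta\) be a nontrivial character of
\(\Gal(k'/k)\).
\begin{enumerate}
\item[(a)] Every \(\Gal(k'/k)\)-invariant cuspidal representation of \(\GL_n(\Ade_{k'})\) is
\(\pi_{k'}\) for some cuspidal representation \(\pi\) of \(\GL_n(\Ade_k)\).
\item[(b)] If a representation \(r\) of \(W_{k'}\) strongly corresponds to a cuspidal
representation and \(\Ind_{k'}^k r\) is irreducible, then \(\Ind_{k'}^k r\) strongly corresponds to
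a cuspidal representation.
\item[(c)] Let \(\pi,\pi'\) be automorphic representations of \(\GL_n(\Ade_k)\), with \(\pi\)
cuspidal and \(\pi_{k'}\sim\pi'_{k'}\). Then \(\pi'\sim\pi\otimes\delta^j\) for some \(j\). If
\(\pi'\) is isobaric, then \(\pi'\cong\pi\otimes\delta^j\).
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (a) and (b) are \cite[Chapter 3, Theorems 4.2, 5.1 and 6.2]{AC}; for compatibility with
\(\rec_v\) at every place, see \cite[Lemma VII.2.6]{HT} and \cite{HenniartAI}. In (c), by
\cite{LanglandsNotion} we may assume that \(\pi'=\beta_1\boxplus\dots\boxplus\beta_m\) with each
\(\beta_i\) cuspidal. The isobaric sums \(\boxplus_j(\pi\otimes\delta^j)\) and
\(\boxplus_{i,j}(\beta_i\otimes\delta^j)\), with \(j\) running modulo \(p\), agree at almost all
places. By \cite[Theorem 4.4]{JS} they have the same summands. So \(\beta_1\) is some
\(\pi\otimes\delta^j\), and \(m=1\).
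\end{proof}

\begin{theorem}[{\cite[Theorem A]{Kim}, \cite{HenniartGL4}}]\label{kim}
For each cuspidal representation \(\tau\) of \(\GL_4(\Ade_k)\) there is an isobaric automorphic
representation \(\wedge^2\tau\) of \(\GL_6(\Ade_k)\) whose parameter at every place \(v\) is
\(\wedge^2\rec_v(\tau_v)\).
\end{theorem}

\subsection{Modularity results}

\begin{theorem}\label{known}
An irreducible Artin representation \(\Gamma_k\to\GL_3(\CC)\) is automorphic if
\begin{enumerate}
\item[(a)] it is induced from a character of a cubic extension, Galois or not; or
\item[(b)] its projective image is \(H_{72}\).
\end{enumerate}
\end{theorem}

Part (a) is \cite[Section 14.2]{JPSS-GL3}. Part (b) is a case of \cite[Theorem 1.4]{Gan}. It
follows by \cite[Section 5]{Lapid} from the weak adjoint lifting of \(\GL_3\), which is proved
without local hypotheses in \cite[Corollary 3.11]{GST}.

\section{Induction and weak base change for \(A_4\)-quartic extensions}\label{quartic}

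Let \(L/F\) be Galois with group \(A_4\), acting on \(\{1,2,3,4\}\). Let \(E\), \(M\) and \(K\) be
the fixed fields of the stabilizer of \(1\), the stabilizer \(\langle(12)(34)\rangle\) of
\(\{1,2\}\), and the Klein four-group \(V_4\). In the diagram, labels are degrees and solid lines
are cyclic extensions.
\[
\begin{tikzcd}[row sep=small]
 & L \arrow[dl,dash,"3"'] \arrow[dr,dash,"2"] & \\
E \arrow[ddr,dash,dotted,"4"'] & & M \arrow[d,dash,"2"] \\
 & & K \arrow[dl,dash,"3"] \\
 & F &
\end{tikzcd}
\]
Let \(\delta\) be a nontrivial character of \(\Gal(K/F)\). Since \(L=KE\), its restriction
\(\delta_E\) is a nontrivial character of \(\Gal(L/E)\).

Fix a finite place \(v_0\nmid2\) of \(F\) that splits completely in \(L\), and let \(S\) be the set
of the four places of \(E\) above it. We consider Hecke characters \(\chi\) of \(E\) such that
\begin{equation}\label{star}
  \chi\text{ is ramified at exactly one place of }S. \tag{\(*\)}
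\end{equation}
Nothing is required outside \(S\).

\begin{lemma}\label{irred}
Let \(\chi\) satisfy \eqref{star} and put \(\sigma=\Ind_E^F\chi\). Then \(\wedge^2\sigma\) is
induced from \(W_K\), and each of \(\sigma_K\) and \(\wedge^2\sigma\) strongly corresponds to a
cuspidal representation.
\end{lemma}

\begin{proof}
The space of \(\sigma\) is a sum of four lines \(\ell_1,\dots,\ell_4\), which \(W_F\) permutes
through \(A_4\). Let \(\chi_i\) be the character by which \(W_L\) acts on \(\ell_i\). The group
\(V_4\) permutes the four lines simply transitively, and \(A_4\) permutes the six lines
\(\ell_i\wedge\ell_j\) transitively. Hence
\[
  \sigma_K\cong\Ind_M^K\Ind_L^M\chi_1,\qquad \wedge^2\sigma\cong\Ind_K^F\Ind_M^K\mu,
\]
where \(\mu\) is the character of \(W_M\) on \(\ell_1\wedge\ell_2\).

As \(v_0\) splits completely, \(W_{F_{v_0}}\) lies in \(W_L\) and acts on the four lines by the four
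local components \(\chi_w\), \(w\in S\). By \eqref{star}, its inertia subgroup acts nontrivially on
exactly one line. Conjugating in \(W_F\), we obtain for each \(i\) a subgroup \(I_i\subset W_L\)
that acts nontrivially on \(\ell_i\) and trivially on the other three lines. For
\(J\subset\{1,2,3,4\}\), the character \(\prod_{j\in J}\chi_j\) is then nontrivial on \(I_i\)
exactly when \(i\in J\), so it determines \(J\).

Thus \(W_L\) acts by distinct characters on the four lines of \(\sigma_K\), and also on the six
lines of \(\wedge^2\sigma\). By transitivity both representations are irreducible, and hence so are
the inner inductions displayed above. Now apply Proposition \ref{cyclic}(b) twice to each.
\end{proof}

\begin{proposition}\label{ai}
If \(\chi\) satisfies \eqref{star}, then \(\sigma=\Ind_E^F\chi\) strongly corresponds to a cuspidal
representation \(\tau\) of \(\GL_4(\Ade_F)\).
\end{proposition}

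\begin{proof}
Lemma \ref{irred} gives cuspidal representations \(T\str\sigma_K\) and
\(\Sigma\str\wedge^2\sigma\). By strong multiplicity one, \(T\) is \(\Gal(K/F)\)-invariant, so
\(T=\tau_K\) with \(\tau\) cuspidal. The central character \(\omega_\tau\) agrees with
\(\det\sigma\) on \(W_K\), so they differ by a power of \(\delta\). Twisting \(\tau\) by \(\delta\)
multiplies \(\omega_\tau\) by \(\delta^4=\delta\), so we may assume \(\omega_\tau=\det\sigma\).

Both \((\wedge^2\tau)_K\) and \(\Sigma_K\) correspond to \(\wedge^2\sigma_K\). Proposition
\ref{cyclic}(c) therefore gives \(\wedge^2\tau\cong\Sigma\otimes\delta^j\) for some \(j\). Being
induced from \(W_K\), the representation \(\wedge^2\sigma\) is unchanged by twisting by \(\delta\).
Hence \(\wedge^2\tau\str\wedge^2\sigma\).

Let \(v\) be any place of \(F\) and put \(\phi=\rec_v(\tau_v)\). Let \(N\subset\LL_{F_v}\) be the
kernel of \(\delta_v\); it equals \(\LL_{K_u}\) for a place \(u\mid v\) of \(K\). By the above and
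Theorem \ref{kim},
\[
  \phi|_N\cong\sigma_v|_N,\qquad \det\phi=\det\sigma_v,\qquad
  \wedge^2\phi\cong\wedge^2\sigma_v\cong(\wedge^2\sigma_v)\otimes\delta_v .
\]
In particular, both exterior squares have trace zero outside \(N\).

Since \(\phi\) and \(\sigma_v\) are semisimple, it remains to show that
\(\tr\phi(g)=\tr\sigma_v(g)\) for \(g\notin N\). For such \(g\) we have \(g^2\notin N\) and
\(g^3\in N\). So \(\phi(g)\) and \(\sigma_v(g)\) both satisfy the hypothesis of Lemma \ref{matrix}
below, and they have conjugate cubes and equal determinants. By that lemma their traces are equal.
\end{proof}

\begin{lemma}\label{matrix}
Let \(A\in\GL_4(\CC)\) satisfy \(\tr(\wedge^2A)=\tr(\wedge^2A^2)=0\). Then \(A^3\) has an eigenvalue
\(c\) of algebraic multiplicity at least three, necessarily unique, and
\[
  \tr A=c^{-1}\det A.
\]
\end{lemma}

\begin{proof}
Let \(e_1,\dots,e_4\) be the elementary symmetric functions of the eigenvalues of \(A\). The
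hypotheses read \(e_2=0\) and \(e_2^2-2e_1e_3+2e_4=0\). Hence \(e_4=e_1e_3\), and the characteristic
polynomial of \(A\) is
\[
  X^4-e_1X^3-e_3X+e_1e_3=(X-e_1)(X^3-e_3).
\]
Three of its roots have cube \(c=e_3\), and \(\det A=e_4=c\tr A\).
\end{proof}

We turn to base change. A completed \(L\)-function is called \textbf{nice} if it and the
\(L\)-function of the contragredient are entire, are bounded in vertical strips, and satisfy the
standard functional equation. For cuspidal representations \(\pi\) of \(\GL_3(\Ade_F)\) and \(\tau\)
of \(\GL_4(\Ade_F)\), the function \(L(s,\pi\times\tau)\) is nice \cite{JPSS-RS,GS,CPS-RS}. We use
the following form of the converse theorem for \(\GL_3\).

\begin{theorem}[{\cite{CPS}; see \cite[Theorem 1]{CPS-ICM}}]\label{converse}
Let \(S\) be a finite set of finite places of a number field \(E\). Let \(\Pi\) be an irreducible
admissible representation of \(\GL_3(\Ade_E)\) whose central character is a Hecke character and
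whose Euler product converges in a right half-plane. If \(L(s,\Pi\otimes\xi)\) is nice for all Hecke
characters \(\xi\) unramified at \(S\), then some automorphic representation agrees with \(\Pi\)
outside \(S\).
\end{theorem}

\begin{proposition}\label{bc}
For every cuspidal representation \(\pi\) of \(\GL_3(\Ade_F)\), there is an automorphic
representation \(\Pi\) of \(\GL_3(\Ade_E)\) with \(\Pi\sim\pi_E\).
\end{proposition}

\begin{proof}
Choose \(d\in E\) with valuation \(1\) at one place of \(S\) and valuation \(0\) at the other three.
Since \(v_0\nmid2\), the quadratic character \(\eta\) of \(E(\sqrt d)/E\) satisfies \eqref{star}. We
apply Theorem \ref{converse} to \(\pi_E\otimes\eta\). Its central character is the Hecke character
\((\omega_\pi)_E\,\eta^3\). Its Euler product converges in a right half-plane because the Satake
parameters of \(\pi\) are bounded by a fixed power of the norm.

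Let \(\xi\) be unramified at \(S\). Then \(\chi=\eta\xi\) satisfies \eqref{star}, so Proposition
\ref{ai} gives a cuspidal \(\tau\str\Ind_E^F\chi\). At each place \(v\) of \(F\), the projection
formula gives
\[
  \rec_v(\pi_v)\otimes\rec_v(\tau_v)\cong
  \bigoplus_{w\mid v}\Ind_{\LL_{E_w}}^{\LL_{F_v}}
  \bigl(\rec_v(\pi_v)|_{\LL_{E_w}}\otimes\chi_w\bigr).
\]
Local \(L\)-factors are invariant under induction. So are local \(\epsilon\)-factors, up to the
constants \(\lambda(E_w/F_v,\psi_v)^3\), whose product over all places is \(1\) for a global additive
character \(\psi\) (see \cite[Section 3]{Tate}). Therefore
\[
  L(s,\pi_E\otimes\eta\xi)=L(s,\pi\times\tau),\qquad
  \epsilon(s,\pi_E\otimes\eta\xi)=\epsilon(s,\pi\times\tau),
\]
and likewise for the contragredients. So \(L(s,\pi_E\otimes\eta\xi)\) is nice. Theorem
\ref{converse} gives an automorphic \(\Pi'\sim\pi_E\otimes\eta\), and we take
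\(\Pi=\Pi'\otimes\eta\).
\end{proof}

\section{Automorphy in the generalized octahedral case}

We finish with Tunnell's argument \cite{Tunnell}, as adapted to this group in \cite{Wang}.

\begin{proof}[Proof of Theorem \ref{main}]
Write the projective image of \(\rho\) as \(V\rtimes\SL(2,3)\), with \(V=\mathbb{F}_3^2\). Its
action on the four lines of \(V\) gives a surjection \(\Gamma_F\to A_4\). Let \(L/F\) be the
corresponding extension, and let \(K\), \(E\) and \(\delta\) be as in Section \ref{quartic}.

We first check that \(\rho_K\) and \(\rho_E\) are automorphic. Let \(\widetilde V\) be the preimage
of \(V\) in \(\rho(\Gamma_F)\). It is a central extension of a \(3\)-group, so it acts on \(\CC^3\)
either irreducibly or by three characters \(\nu_1,\nu_2,\nu_3\). In the second case the nontrivial
ratios \(\nu_i/\nu_j\) would form a nonempty \(\SL(2,3)\)-stable set of at most six characters of
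\(V\). This is impossible, as \(\SL(2,3)\) is transitive on the eight nontrivial characters. So
\(\widetilde V\) acts irreducibly, and \(\rho_K\) and \(\rho_E\), whose images contain
\(\widetilde V\), are irreducible.

The projective image of \(\rho_K\) is \(V\rtimes Q_8=H_{72}\). The group \(\Gamma_E\) stabilizes a
line of \(V\), whose preimage in \(\widetilde V\) is a non-scalar abelian normal subgroup of
\(\rho(\Gamma_E)\). By Clifford's theorem, \(\rho_E\) is induced from a character of a subgroup of
index three. Theorem \ref{known} now gives cuspidal representations
\(\pi'\leftrightarrow\rho_K\) and \(\pi''\leftrightarrow\rho_E\).

By strong multiplicity one, \(\pi'\) is \(\Gal(K/F)\)-invariant, so \(\pi'=\pi_K\) for a cuspidal
representation \(\pi\) of \(\GL_3(\Ade_F)\). Proposition \ref{bc} gives an automorphic
\(\Pi\sim\pi_E\). Then \(\Pi_L\sim\pi'_L\sim\pi''_L\), the last two both corresponding to
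\(\rho_L\). By Proposition \ref{cyclic}(c) for \(L/E\), we have
\(\pi_E\sim\pi''\otimes\delta_E^j\) for some \(j\). Replacing \(\pi\) by \(\pi\otimes\delta^{-j}\),
which does not change \(\pi_K\), we obtain
\[
  \pi_K\leftrightarrow\rho_K\qquad\text{and}\qquad\pi_E\leftrightarrow\rho_E .
\]
Every element of \(A_4\) lies in \(V_4\) or fixes one of the four letters. Hence every finite place
\(v\) of \(F\) unramified in \(L\) has a place of degree one above it in \(K\) or in \(E\). For
almost all \(v\), the correspondence at that place says that \(\rec_v(\pi_v)\cong\rho_v\). Thus
\(\pi\leftrightarrow\rho\).
\end{proof}

\end{document}
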